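\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HS}{HS}
\newcommand{\adr}{\asdim_{\mathrm{rk}}}

\title[Polynomial growth and quantum asymptotic dimension]{Polynomial growth and asymptotic dimension in the quantum setting}
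\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quantum graphs of polynomial growth have asymptotic dimension at most one, whatever the degree of growth. Here the pieces of a cover are required to have bounded rank. This version of asymptotic dimension agrees with Gromov's on classical spaces of bounded geometry and is infinite for quantum expanders, while the version based on diameter is infinite for every growing sequence of quantum graphs of bounded degree. The proof combines a tiling theorem for quantum metric spaces with a general position argument that covers the untiled part using a single extra family. We also prove that operator systems of subexponential growth are block diagonal in a suitable basis, with bounded blocks, up to perturbations of small rank.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CDS} Ch\'avez-Dom\'inguez and Swift define asymptotic dimension for the quantum metric spaces of Kuperberg and Weaver \cite{KW}, and show that reflexive quantum expanders force it to be infinite. The present paper takes up the opposite question, that of finding noncommutative spaces whose dimension is finite. A basic sufficient condition for classical graphs is polynomial growth \cite{BBEGLPS}. By a theorem of Papasoglu \cite{Papasoglu} the dimension is then bounded by the degree of growth, and the lattices $\mathbb{Z}^d$ show that this is optimal. Our main result is that for quantum graphs on matrix algebras the bound is one, independently of the degree. In elementary terms, suppose that $\cS\subseteq M_n$ is an operator system with $\dim\cS^k\le Ck^D$ for all $k\geq 1$. Then, for every $r$, the space $\C^n$ is spanned by two families of subspaces of dimension at most $K(C,D,r)$ such that $\cS^rE\perp F$ for distinct members $E,F$ of the same family. This applies uniformly to all the finite-dimensional unitary representations of a compact Lie algebra or of a finitely generated nilpotent group. We keep the notions of cover and disjointness from \cite{CDS}, but we measure the size of a projection by its rank instead of its diameter. Some such change is necessary, since the diameter does not distinguish an expander from any other quantum graph of bounded degree (Proposition \ref{prop:comparison}).

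The theory begun in \cite{CDS} has been extended to quantum coarse spaces in \cite{BES}, and a different approach to noncommutative coarse metric geometry appears in \cite{Hafid}. We know of no earlier theorem that derives finite quantum asymptotic dimension from growth. Growth conditions do have analytic consequences for $C^*$-algebras, notably nuclearity \cite{KV}, but approximation in norm does not supply the exact orthogonality relations needed here. Closer to our methods are the linear versions of the Ornstein--Weiss tiling argument \cite{OW} in \cite{Elek,Bachner} and, above all, the work of Elek and Grabowski \cite{EG}. They tile almost commuting self-adjoint matrices by linear balls, with orthogonality in place of disjointness. We use their idea, although the commutative algebra on which their estimates rest is not available to us. Tilings of this kind leave a remainder, which for our purposes must be covered exactly. The resulting drop in dimension is reminiscent of the behavior of nuclear dimension for simple $C^*$-algebras \cite{CETWW}.

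Section \ref{sec:definitions} contains the definitions and compares the two ways of measuring projections. In Section \ref{sec:tilings} we tile quantum metric spaces of polynomial growth in such a way that the remainder is small relative to each of several prescribed operators, however different their ranks may be. In Section \ref{sec:completion} we show, for an arbitrary operator system, that such a remainder can be covered by one separated family of lines. Section \ref{sec:asdim} contains the main theorem, along with a version for infinite quantum metric spaces that includes the duals of compact connected Lie groups. Finally, in Section \ref{sec:subexp} we use a different argument to obtain block decompositions up to small rank in the full range of subexponential growth.

\section{Definitions}\label{sec:definitions}

Products of spaces of operators, and products of a space of operators with a set of vectors, will always denote linear spans.

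\begin{definition}[{\cite[Definition 2.3]{KW}}]
Let $\cM\subseteq\cB(\cH)$ be a von Neumann algebra. A \emph{quantum metric} on $\cM$ consists of self-adjoint weak*-closed subspaces $\cV_t\subseteq\cB(\cH)$, $t\ge0$, satisfying $\cV_0=\cM'$, $\cV_s\cV_t\subseteq\cV_{s+t}$ and $\cV_t=\bigcap_{s>t}\cV_s$.
\end{definition}

All our quantum metric spaces are \emph{discrete}. By this we mean that $\cM=\prod_{x\in X}\cB(\cH_x)$ acts on $\cH=\bigoplus_{x\in X}\cH_x$, where each $\cH_x$ is finite-dimensional. Thus $\cM'=\ell_\infty(X)$ is the center of $\cM$. A nonzero vector in one of the $\cH_x$ is called \emph{homogeneous}. We identify the projections in $\cM$ with their ranges, which are the closed $\cM'$-invariant subspaces of $\cH$.

A classical metric space $X$ corresponds to $\cM=\ell_\infty(X)$, with $\cV_t$ the operators of propagation at most $t$. At the other extreme, a \emph{quantum graph} is an operator system $\cS\subseteq M_n$, that is, a self-adjoint subspace containing $I_n$. It gives the quantum metric $\cV_t=\cS^{\lfloor t\rfloor}$ on $M_n$, where $\cS^0=\C I_n$. Its \emph{degree} is $\dim\cS$, and it is \emph{connected} if it generates $M_n$.

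\begin{definition}
Let $C,D\ge1$. A discrete quantum metric space has \emph{growth $(C,D)$} if $\dim\cV_kv\le Ck^D$ for all homogeneous vectors $v$ and all integers $k\ge1$.
\end{definition}

For a classical space this is the usual bound on the cardinality of balls. For a quantum graph it holds whenever $\dim\cS^k\le Ck^D$ for all $k\geq 1$.

We call a family of projections \emph{$r$-separated} if $P\cV_rQ=0$ for any two distinct members $P,Q$, and a \emph{cover} if its join is the identity. The open neighborhood $(P)_r$ used in \cite{CDS} is the closed span of the spaces $\cV_tP\cH$ with $t<r$. Hence $2r$-separated families are $r$-disjoint in the sense of that paper, and $(r+1)$-disjoint families are $r$-separated. Either notion can therefore be used below.

\begin{definition}\label{def:asdim}
A collection $\mathfrak{F}$ of discrete quantum metric spaces satisfies $\adr(\mathfrak{F})\le m$ if for every $r$ there is $K$ such that each member of $\mathfrak{F}$ has a cover formed by $m+1$ $r$-separated families of projections of rank at most $K$. The least such $m$ is denoted by $\adr(\mathfrak{F})$, and we set $\adr(\mathfrak{F})=\infty$ if there is none.
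\end{definition}

The definition in \cite{CDS} asks instead for a bound on the \emph{diameter} of each projection $P$. This is the supremum of
\[
\dist(Q,R)=\inf\{t\mid Q(\cV_t\otimes I)R\ne0\}
\]
over the projections $Q,R\in\cM\overline{\otimes}\cB(\ell_2)$ with $Q(P\cB(\cH)P\otimes I)R\ne0$. Recall also that unitaries $U_1,\dots,U_d\in M_n$ form a \emph{$d$-regular $\varepsilon$-quantum expander} if the map $\Phi(A)=\frac1d\sum_jU_jAU_j^*$ satisfies $\|\Phi(A)\|_{\HS}\le(1-\varepsilon)\|A\|_{\HS}$ for all traceless $A$. The associated quantum graph is $\spa\{U_i^*U_j\}$. The next proposition explains our choice of definition. Part (c) is the argument of \cite[Section 5]{CDS}; see also \cite{LZ}.

\begin{proposition}\label{prop:comparison}\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is a metric space of bounded geometry, then $\adr(\ell_\infty(X))=\asdim(X)$.
\item If a quantum graph $\cS\subseteq M_n$ has a cover by projections of diameter at most $t\in\N$, then $n\le(\dim\cS)^t$.
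\item A sequence of $d$-regular $\varepsilon$-quantum expanders with $n\to\infty$ has $\adr=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Sets of bounded diameter have bounded cardinality. Conversely, split a set of at most $K$ points into the classes of points joined, within the set, by chains with steps of length at most $r$. These classes are $r$-separated and have diameter at most $Kr$.

(b) Let $P$ have diameter at most $t$, and suppose that some $B\in PM_nP$ is not in $\cS^t$. Take a functional that vanishes on $\cS^t$ but not at $B$, and write it as $A\mapsto\langle(A\otimes I)\xi,\eta\rangle$ with $\xi,\eta\in\C^n\otimes\ell_2$. The projections onto $\C\eta$ and $\C\xi$ show that $P$ has diameter at least $t+1$, a contradiction. Thus a cover provides a basis $v_1,\dots,v_n$ of $\C^n$ with $v_iv_i^*\in\cS^t$, and these $n$ operators are linearly independent.

(c) Let $P$ be the projection onto a subspace $E$ of dimension $k\le n/2$. Then
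\[
\|\Phi(P)\|_{\HS}^2\le \frac{k^2}{n}+(1-\varepsilon)^2\Big(k-\frac{k^2}{n}\Big)\le(1-\varepsilon/2)k.
\]
Since $\Phi(P)$ has trace $k$, the Cauchy--Schwarz inequality shows that its rank is at least $(1+\varepsilon/2)k$. Its range is $\sum_jU_jE$, so $\dim\cS E\ge(1+\varepsilon/2)\dim E$. Now let $\{E_i\}$ be a $2r$-separated family with $\dim E_i\le K$, and suppose that $n\ge2Kd^{2r}$. The spaces $\cS^rE_i$ are mutually orthogonal, whence $(1+\varepsilon/2)^r\sum_i\dim E_i\le n$. A cover therefore needs at least $(1+\varepsilon/2)^r$ such families.
\end{proof}

\section{Tilings of quantum metric spaces}\label{sec:tilings}

Our tiles will be the balls $\cV_kv$. The radius has to depend on $v$, and we select it by the familiar observation that polynomial growth implies doubling at some scales (see, e.g., \cite{Gromov}).

\begin{lemma}\label{lem:scales}
Given $C,D\ge1$, $q\in\N$ and $\eta>0$, there is $\Lambda$ such that for every $h\in\N$ there is an integer $L(h)\ge h$ with the following property. If $\varphi_1,\dots,\varphi_q\colon\N\to\N\cup\{0\}$ are nondecreasing and $\varphi_t(k)\le Ck^D$ for all $t$ and $k$, then some integer $k\in[h,L(h)]$ satisfies
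\begin{equation}\label{eq:good}
\varphi_t(3k)\le\Lambda\varphi_t(k)\quad\text{and}\quad\varphi_t(k+h)\le(1+\eta)\varphi_t(k)\qquad(1\le t\le q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=6^{qD+1}$, fix $p\in\N$ with $(1+\eta)^p>\Lambda$, and put $k_j=6^jph$. Choose $J\in\N$ with $6^J>\Lambda^q(C(ph)^D)^q$ and set $L(h)=k_J$.

Let $\Psi=\prod_t\max\{\varphi_t,1\}$. Call $j\in\{0,\dots,J-1\}$ bad if $\Psi(k_{j+1})>\Lambda\Psi(k_j)$, or if $\varphi_t(k_j)=0<\varphi_t(k_{j+1})$ for some $t$. The second alternative occurs at most $q$ times. If every $j$ were bad, we would have
\[
\Lambda^{J-q}\le\Psi(k_J)\le(C(ph)^D)^q\,6^{JqD},
\]
contrary to the choice of $J$. Fix a $j$ that is not bad. On $[k_j,6k_j]$, each $\varphi_t$ is either identically zero or everywhere positive. In the latter case, $\varphi_t(k')/\varphi_t(k)\le\Psi(k')/\Psi(k)\le\Lambda$ for $k\le k'$ in this interval. By the choice of $p$, one of the numbers $k=k_j+ih$ with $0\le i<p$ satisfies $\Psi(k+h)\le(1+\eta)\Psi(k)$. Since $k+h\le2k_j$, both inequalities in \eqref{eq:good} follow.
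\end{proof}

In the next theorem there is no restriction on the ranks of the operators $a_t$. This will be essential in Section \ref{sec:asdim}.

\begin{theorem}\label{thm:tiling}
Given $C,D\ge1$, $q,r\in\N$ and $\varepsilon\in(0,1)$, there is $K$ with the following property. Let $\cM$ have growth $(C,D)$, let $z\in\cM$ be a central projection of finite rank, and let $a_1,\dots,a_q\in z\cV_rz$. Then there is an $r$-separated family of projections in $z\cM$, each of rank at most $K$, whose ranges span a subspace $W$ with
\[
\dim a_tW\ge(1-\varepsilon)\rank a_t\qquad(1\le t\le q).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:scales} with $\eta=\varepsilon/2$, and fix an integer $T\ge\Lambda/\eta$. Define $h_1\ge\dots\ge h_T$ by
\[
h_T=2r,\qquad h_{j-1}=L(h_j)+2r.
\]
For a homogeneous $v\in z\cH$, put $\varphi^v_t(k)=\dim a_t\cV_kv$. Call the pair $(v,k)$ \emph{$j$-good} if $h_j\le k\le L(h_j)$ and the functions $\varphi_t^v$ satisfy \eqref{eq:good} with $h=h_j$. By the lemma, every such $v$ belongs to a $j$-good pair for each $j$. Call $(v,k)$ and $(v',k')$ \emph{compatible} if $v\perp\cV_{k+k'+2r}v'$. This relation is symmetric.

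We select pairs $(v_i,k_i)$ in $T$ rounds. In round $j$ we let $k$ decrease from $L(h_j)$ to $h_j$. For each value of $k$ we add, for as long as possible, $j$-good pairs $(v,k)$ that are compatible with all the pairs selected so far, in any round. The selected vectors are mutually orthogonal, so the process ends. Let $j(i)$ be the round in which $(v_i,k_i)$ was selected.

We claim that for every $j$,
\begin{equation}\label{eq:vitali}
z\cH\subseteq\sum_{j(i)<j}\cV_{k_i+h_{j(i)}}v_i+\sum_{j(i)=j}\cV_{3k_i}v_i.
\end{equation}
The right-hand side is finite-dimensional and $\cM'$-invariant. If the inclusion fails, it is therefore orthogonal to some homogeneous $v\in z\cH$. Choose $k$ so that $(v,k)$ is $j$-good. If $j(i)<j$, then $k+2r\le h_{j-1}\le h_{j(i)}$. If $j(i)=j$ and $k_i\ge k$, then $k+k_i+2r\le3k_i$. In both cases $(v,k)$ is compatible with $(v_i,k_i)$. These are all the pairs that had been selected when round $j$ finished with the value $k$, so $(v,k)$ could have been added at that point. This contradiction proves \eqref{eq:vitali}.

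Fix $t$, and write $\rho=\rank a_t$ and $\sigma_j=\sum_{j(i)\le j}\varphi_t^{v_i}(k_i)$, with $\sigma_0=0$. Applying $a_t$ to \eqref{eq:vitali} and using \eqref{eq:good} gives
\[
\rho\le(1+\eta)\sigma_{j-1}+\Lambda(\sigma_j-\sigma_{j-1})\qquad(1\le j\le T).
\]
If $\sigma_T<(1-2\eta)\rho$, it follows that $\sigma_j-\sigma_{j-1}\ge\eta\rho/\Lambda$ for every $j$. Then $\sigma_T\ge\rho$, which is absurd. Hence $\sigma_T\ge(1-\varepsilon)\rho$.

Let $E_i=z\cV_{k_i}v_i\subseteq\cV_{k_i}v_i$. These subspaces are $\cM'$-invariant and have dimension at most $K=C\,L(h_1)^D$. By compatibility, the spaces $\cV_{k_i+r}v_i$ are mutually orthogonal. In particular, the family $\{E_i\}$ is $r$-separated and the spaces $a_tE_i=a_t\cV_{k_i}v_i$ are mutually orthogonal. Therefore $\dim a_tW=\sigma_T$ for $W=\sum_iE_i$.
\end{proof}

\section{Completing a tiling to a cover}\label{sec:completion}

No growth assumption is made in this section. We will choose vectors one at a time, each orthogonal to the neighborhood of its predecessors, as in the greedy step of the construction of codes in \cite{KLV}. The danger is that this neighborhood comes to contain a vector that still has to be covered. We prevent this by keeping the neighborhood in general position, using the following well-known lemma, which goes back to Amitsur \cite{Amitsur} (see also \cite{BS}).

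\begin{lemma}\label{lem:generic}
Let $\cL$ be a space of linear maps between finite-dimensional complex vector spaces $Z$ and $F$. The vectors $\xi$ that maximize $\dim\cL\xi$ form a dense open subset of $Z$. For any such $\xi$, every $a\in\cL$ with $a\xi=0$ has its range in $\cL\xi$.
\end{lemma}

\begin{proof}
The first assertion holds because maximal rank is expressed by the nonvanishing of some minor. Let $b_1\xi,\dots,b_p\xi$ be a basis of $\cL\xi$, where $b_i\in\cL$. Suppose that $a\xi=0$ and $a\zeta\notin\cL\xi$. For small $\lambda\ne0$, the vectors $b_i(\xi+\lambda\zeta)$ together with $a\zeta=\lambda^{-1}a(\xi+\lambda\zeta)$ are linearly independent, which contradicts maximality.
\end{proof}

An operator of small rank cannot move a vector into general position. For this reason we first sort the operators by rank.

\begin{lemma}\label{lem:strata}
Let $\cS$ be an operator system of dimension at most $s$ on a nonzero finite-dimensional Hilbert space $\cH$. There are self-adjoint subspaces $0=\cS_0\subsetneq\cS_1\subsetneq\dots\subsetneq\cS_m=\cS$ such that, with $R_i=\cS_i\cH$ and $\tau_i=\min\{\rank a\mid a\in\cS\setminus\cS_i\}$,
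\[
\dim R_i\le\tau_i/4\quad\text{and}\quad\dim R_{i+1}\le(4s)^s\tau_i\qquad(0\le i<m).
\]
\end{lemma}

\begin{proof}
The space $\cS(t)=\spa\{a\in\cS\mid\rank a\le t\}$ is self-adjoint, and $\dim\cS(t)\cH\le st$. We take $\cS_i=\cS(t_i)$, starting with $t_0=0$. If $\cS_i\ne\cS$, then $\tau_i>t_i$, and the $s+1$ nested spaces $\cS((4s)^j\tau_i)$, $0\le j\le s$, all strictly contain $\cS_i$. Two consecutive ones must coincide. Thus there is $t_{i+1}=(4s)^j\tau_i$ with $j<s$ and $\cS(t_{i+1})=\cS(4st_{i+1})$. This gives $\dim R_{i+1}\le st_{i+1}\le(4s)^s\tau_i$. If $\cS_{i+1}\ne\cS$, it also gives $\tau_{i+1}>4st_{i+1}\ge4\dim R_{i+1}$. Finally, $R_0=0$.
\end{proof}

\begin{proposition}\label{prop:completion}
Let $\cS$ and $s$ be as in Lemma \ref{lem:strata}, and let $0<\varepsilon\le(4s)^{-s-2}$. There are $b_1,\dots,b_m\in\cS^2$, with $m\le s$ and $b_m$ invertible, that have the following property. Whenever a subspace $W\subseteq\cH$ satisfies
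\[
\dim b_iW\ge(1-\varepsilon)\rank b_i\qquad(1\le i\le m),
\]
there are vectors $\xi_1,\dots,\xi_p$ that form a basis of a linear complement of $W$ and satisfy $\cS\xi_j\perp\xi_k$ for $j\ne k$.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{lem:strata}. Let $b_i=\sum_aaa^*$, where $a$ runs over a basis of $\cS_i$. Then $b_i$ is positive with range $R_i$, and $R_m=\cH$. Put $Y_i=W^\perp\cap R_i$, so that $0=Y_0\subseteq\dots\subseteq Y_m=W^\perp$. Since $\dim b_iW=\dim R_i-\dim Y_i$, the hypothesis gives
\begin{equation}\label{eq:thin}
\dim Y_{l+1}\le\varepsilon\dim R_{l+1}\le\frac{\tau_l}{8s}\qquad(0\le l<m).
\end{equation}

We choose the vectors in stages $i=0,\dots,m-1$, and those of stage $i$ will lie in $R_i^\perp$. At any moment of stage $i$, let $\Xi$ be the set of all vectors chosen so far. Let $Y'$ be the space of vectors in $Y_{i+1}$ that are orthogonal to the ones chosen during stage $i$, and note that $Y'\supseteq Y_i$. Each new vector will lower $\dim Y'$ by one, and the stage ends when $Y'=Y_i$. We also maintain the condition
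\begin{equation}\label{eq:transverse}
(\cS\Xi+R_l)\cap Y_{l+1}=Y_l\qquad(i\le l<m),
\end{equation}
which holds at the start, when $\Xi$ is empty.

Suppose that we are in stage $i$ and $Y'\ne Y_i$, so that $|\Xi|<\dim Y_{i+1}$. We look for the next vector in
\[
Z=(\cS\Xi+R_i)^\perp.
\]
By \eqref{eq:transverse} with $l=i$, the space $Y'$ is not contained in $Z^\perp$. Hence the vectors of $Z$ that are not orthogonal to $Y'$ form a dense open subset of $Z$.

Now fix $l$ with $i\le l<m$, and put $y=\dim Y_{l+1}$ and $F_l=\cS\Xi+R_l+Y_{l+1}$. Note that $|\Xi|<y$. Let $\cL$ be the space of maps $Z\to\cH/F_l$ induced by the elements of $\cS$. Those of $\cS_l$ induce zero. By Lemma \ref{lem:strata} and \eqref{eq:thin}, every element of $\cS\setminus\cS_l$ induces a map of rank at least
\begin{align*}
\tau_l-\dim Z^\perp-\dim F_l&\ge\tau_l-2\dim R_l-2s|\Xi|-y\\
&\ge\tau_l/2-(2s+1)y\ge(2s-1)y\ge s.
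\end{align*}
Let $\xi\in Z$ maximize $\dim\cL\xi$. By Lemma \ref{lem:generic}, a nonzero element of $\cL$ vanishing at $\xi$ would have rank at most $\dim\cL\xi<\dim\cL\le s$. So there is no such element, and
\begin{equation}\label{eq:avoid}
a\xi\notin F_l\quad\text{for every }a\in\cS\setminus\cS_l.
\end{equation}

Intersecting finitely many dense open sets, we find $\xi\in Z$ that is not orthogonal to $Y'$ and satisfies \eqref{eq:avoid} for all $i\le l<m$. It is orthogonal to $\cS\Xi$ and to $R_i$, and adding it to $\Xi$ lowers $\dim Y'$ by one. To see that \eqref{eq:transverse} persists, suppose that $u+a\xi\in Y_{l+1}$, where $u\in\cS\Xi+R_l$ and $a\in\cS$. Then $a\xi\in F_l$, so $a\in\cS_l$ and $a\xi\in R_l$. Thus $u+a\xi\in(\cS\Xi+R_l)\cap Y_{l+1}=Y_l$, as required.

When all the stages are complete, we have chosen $\dim W^\perp$ vectors. They satisfy the required orthogonality relations because $\cS$ is self-adjoint. A vector of $Y_{i+1}$ that is orthogonal to all of them lies in $Y_i$. By descending induction on $i$, no nonzero vector of $W^\perp$ is orthogonal to all of them. Hence they span $\cH$ together with $W$.
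\end{proof}

\section{Asymptotic dimension and polynomial growth}\label{sec:asdim}

To combine the last two sections, we need to pass from the growth of orbits to the dimension of the operator system.

\begin{lemma}\label{lem:degree}
If $\cS$ is an operator system on a finite-dimensional Hilbert space and $\dim\cS\xi\le b$ for every vector $\xi$, then $\dim\cS\le b+b^2$.
\end{lemma}

\begin{proof}
Let $\xi$ maximize $\dim\cS\xi$. The subspace $\{a\in\cS\mid a\xi=0\}$ has codimension at most $b$, and by Lemma \ref{lem:generic} its elements have their ranges in $\cS\xi$. Such an element $a$ is determined by the vectors $a^*e\in\cS e$, where $e$ runs over a basis of $\cS\xi$. So this subspace has dimension at most $b^2$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For all $C,D\ge1$, the collection of quantum graphs of growth $(C,D)$ satisfies $\adr\le1$.

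More precisely, for $r\in\N$ and $\varepsilon>0$ there is $K=K(C,D,r,\varepsilon)$ such that every quantum graph $\cS\subseteq M_n$ of growth $(C,D)$ admits a linear direct sum decomposition
\[
\C^n=E_1\oplus\dots\oplus E_\ell\oplus\C\xi_1\oplus\dots\oplus\C\xi_p
\]
in which $\dim E_i\le K$, $p\le\varepsilon n$, and both $\{E_i\}$ and $\{\C\xi_j\}$ are $r$-separated.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:degree}, $\dim\cS^r\le s$ for an integer $s$ depending only on $C,D,r$. We may assume that $\varepsilon\le(4s)^{-s-2}$. Proposition \ref{prop:completion}, applied to $\cS^r$, provides at most $s$ operators $b_i\in\cS^{2r}$. Apply Theorem \ref{thm:tiling} to them, with $z=I_n$ and with $2r$ in place of $r$. This gives the family $\{E_i\}$. Its span $W$ satisfies the hypothesis of Proposition \ref{prop:completion}, which gives the vectors $\xi_j$. Since one of the $b_i$ is invertible, $p=n-\dim W\le\varepsilon n$.
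\end{proof}

\begin{remark}
The bound is attained by every sequence of connected quantum graphs of growth $(C,D)$ with $n\to\infty$. Indeed, a $1$-separated cover is an orthogonal decomposition into invariant subspaces.

For a unitary representation $\pi$ of a $d$-dimensional real Lie algebra $\mathfrak{g}$ on $\C^n$, the operator system $\cS=\spa(\{I_n\}\cup\pi(\mathfrak{g}))$ has $\dim\cS^k\le\binom{k+d}{d}$ by the Poincar\'e--Birkhoff--Witt theorem. So Theorem \ref{thm:main} applies with constants that do not depend on $\pi$. The same is true for the finite-dimensional projective unitary representations of a group of polynomial growth, with $\cS$ spanned by $I_n$ and the image of a fixed finite symmetric generating set. These examples include the fuzzy spheres, flag manifolds and tori.
\end{remark}

\begin{corollary}\label{cor:blocks}
Given $C,D\ge1$ and $\varepsilon>0$, there is $K$ with the following property. For every quantum graph $\cS\subseteq M_n$ of growth $(C,D)$, there is an orthogonal decomposition of $\C^n$ into subspaces of dimension at most $K$ with respect to which each $A\in\cS$ is block diagonal up to a matrix of rank at most $\varepsilon n$.
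\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main} with $r=1$ and $\varepsilon/2$, and let $P$ be the projection onto $\sum_iE_i$. Split $\ker P$ into orthogonal lines. Then $PAP$ is block diagonal and $\rank(A-PAP)\le2\rank(I_n-P)\le\varepsilon n$.
\end{proof}

For infinite quantum metric spaces the center must play a role, as the classical lattices show. Apart from its contribution, the degree of growth is again irrelevant.

\begin{theorem}\label{thm:infinite}
Let $\cM=\prod_{x\in X}\cB(\cH_x)$ be a discrete quantum metric space of growth $(C,D)$. Suppose that $X$ carries a metric $d$ of bounded geometry such that $\cV_t\cH_x\perp\cH_y$ whenever $d(x,y)>t$. Then
\[
\adr(\cM)\le2\asdim(X)+1.
\]
\end{theorem}

\begin{proof}
Suppose that $m=\asdim(X)$ is finite, and fix $r\in\N$. Cover $X$ by $m+1$ $r$-separated families of nonempty sets, each set having at most $N$ points. Let $z$ be the central projection corresponding to one of these sets. It is enough to write $z$ as the join of two $r$-separated families in $z\cM$ with ranks bounded in terms of $C,D,r,N$, for these combine to give a cover of $\cM$ by $2(m+1)$ such families.

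Each vector of $z\cH$ is a sum of at most $N$ homogeneous vectors. By Lemma \ref{lem:degree}, the operator system $z\cV_rz$ on $z\cH$ therefore has dimension bounded in terms of $C,D,r,N$. Its square lies in $z\cV_{2r}z$. As in the proof of Theorem \ref{thm:main}, we obtain an $r$-separated family in $z\cM$ of bounded rank, together with vectors $\xi_j$ that span a complement of it in $z\cH$ and satisfy $\cV_r\xi_j\perp\xi_k$ for $j\ne k$. The spaces $\cM'\xi_j$ have dimension at most $N$, and they are $r$-separated because $\cM'\cV_r\cM'=\cV_r$. They form the second family.
\end{proof}

\begin{remark}
Let $G$ be a compact connected Lie group and let $X$ be its set of dominant weights, so that $\cM=\prod_{\lambda\in X}\cB(\cH_\lambda)$ is its group von Neumann algebra. Fix a faithful self-conjugate finite-dimensional representation $\pi$ containing the trivial one. Let $\cV_k$ consist of the bounded operators whose blocks $\cH_\lambda\to\cH_\mu$ are linear combinations of maps $\xi\mapsto T(u\otimes\xi)$, where $u\in\cH_\pi^{\otimes k}$ and $T$ intertwines $\pi^{\otimes k}\otimes\lambda$ with $\mu$. Then $\cV_t=\cV_{\lfloor t\rfloor}$ is a quantum metric, the word metric on the dual of $G$.

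The multiplicity of $\mu$ in $\nu\otimes\lambda$ is at most that of the weight $\mu-\lambda$ in $\nu$. So for homogeneous $v$ we have $\dim\cV_kv\le\sum_\nu(\dim\nu)^2$, where $\nu$ runs over the inequivalent irreducible components of $\pi^{\otimes k}$. By Weyl's dimension formula, this sum is $O(k^{\dim G})$. The same fact about weights shows that a multiple of the Euclidean metric on $X$ satisfies the hypothesis of Theorem \ref{thm:infinite}. Hence $\adr(\cM)\le2\rank(G)+1$.
\end{remark}

Proposition \ref{prop:completion} can also be applied to classical tilings. This gives quantum graphs of dimension at most one with no condition on their growth.

\begin{corollary}
Let $X$ be a metric space of bounded geometry with property A, and fix $d,t\in\N$. The quantum graphs $\cS\subseteq\cB(\ell_2(F))$, with $F\subseteq X$ finite, that have degree at most $d$ and consist of operators of propagation at most $t$ form a collection with $\adr\le1$.
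\end{corollary}

\begin{proof}
Property A implies the metric sparsification property \cite{BNSWW,CTWY}. That is, for all $\rho,\delta>0$ there is $K$ such that every probability measure on $X$ gives mass at least $1-\delta$ to the union $\Omega$ of some $\rho$-separated family of sets with at most $K$ points each.

Fix $r\in\N$, put $s=d^r$ and $\varepsilon=(4s)^{-s-2}$, and let $b_1,\dots,b_m$ be given by Proposition \ref{prop:completion} for $\cS^r$. Let $F_i\subseteq F$ index a maximal linearly independent set of columns of $b_i$. Apply sparsification, with $\rho=rt$ and $\delta=\varepsilon/s$, to the average of the uniform probability measures on the sets $F_i$. Then $W=\ell_2(\Omega\cap F)$ is spanned by an $r$-separated family of subspaces of dimension at most $K$, and
\[
\dim b_iW\ge|\Omega\cap F_i|\ge(1-\varepsilon)\rank b_i.
\]
Proposition \ref{prop:completion} provides the second family.
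\end{proof}

\section{Subexponential growth}\label{sec:subexp}

The proof of Theorem \ref{thm:tiling} depends on doubling, which may fail at all large scales when the growth is intermediate. Nevertheless, Corollary \ref{cor:blocks} extends to subexponential growth if the blocks are not required to be orthogonal. The use of randomly ordered centers and of a telescoping sum over radii is inspired by the random partitions of \cite{CKR,FRT}.

\begin{theorem}\label{thm:subexp}
Let $f\colon\N\to[1,\infty)$ satisfy $\lim_{k\to\infty}k^{-1}\log f(k)=0$, and let $\varepsilon>0$. There is $K$ with the following property. Suppose that $\cS\subseteq M_n$ is an operator system and that $\C^n$ has a basis whose vectors $v$ satisfy $\dim\cS^kv\le f(k)$ for all $k\in\N$. Then $\C^n$ is a linear direct sum of subspaces of dimension at most $K$ with respect to which each $A\in\cS$ is block diagonal up to a matrix of rank at most $\varepsilon n$.
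\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/6$ and $\theta=(1+\eta)^{-1}$. Give the basis vectors $v$ independent labels $t_v$, uniformly distributed in $(0,1]$. Say that $v$ has \emph{level} $l$ if $\theta^{l+1}<t_v\le\theta^l$. For $k,l\ge0$ let
\[
F^k_l=\sum_{t_v\le\theta^l}\cS^kv,\qquad h(k)=\mathbb{E}\sum_{l\ge0}\dim F_l^k.
\]
For fixed $k$, the spaces $F^k_l$ decrease from $\C^n$ to $0$. For $k\ge1$,
\[
h(k)\le n\sum_{l\ge0}\min\{1,f(k)\theta^l\}\le c_\eta(1+\log f(k))\,n,
\]
where $c_\eta$ depends only on $\eta$. So there is $k_0$, depending only on $f$ and $\varepsilon$, with $h(k_0)\le\eta k_0n$. Set $K=f(k_0)$, and fix $0\le k<k_0$ with $h(k+1)-h(k)\le\eta n$. Then
\[
\beta=\sum_{l\ge0}\dim(F_l^{k+1}/F_l^k)\quad\text{satisfies}\quad\mathbb{E}\beta\le\eta n.
\]

For $v$ of level $l$, let $m_v$ be the dimension of the image of $\cS^{k+1}v$ in $\C^n/F_{l+1}^{k+1}$. To estimate it, let $g_v(t)$ be the expected dimension of the image of $\cS^{k+1}v$ modulo $\sum_{u\ne v,\,t_u\le t}\cS^{k+1}u$. Adding the spaces $\cS^{k+1}v$ in the order of their labels shows that $\sum_v\int_0^1g_v(t)\,dt=n$. Since $\theta^{l+1}\ge\theta t_v$ when $v$ has level $l$,
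\[
\mathbb{E}\sum_vm_v\le\sum_v\int_0^1g_v(\theta t)\,dt\le(1+\eta)n.
\]
We can therefore fix the labels so that
\begin{equation}\label{eq:labels}
\sum_vm_v-n+5\beta\le\varepsilon n.
\end{equation}

Let $P_l$ be the projection onto $G_l=F_l^k\ominus F_{l+1}^k$, and let $Q_l=\sum_{j<l}P_j$ be the projection onto $(F_l^k)^\perp$. For $A\in\cS$, the rank of $Q_lAP_l$ is at most $\dim(F_l^{k+1}/F_l^k)$. Because $A^*\in\cS$, the same bound holds for $P_lAQ_l$. Hence
\begin{equation}\label{eq:cut}
\rank\Big(A-\sum_lP_lAP_l\Big)=\rank\sum_l(Q_lAP_l+P_lAQ_l)\le2\beta.
\end{equation}

It remains to decompose each $G_l$. Put $Z_l=P_lF_{l+1}^{k+1}$. Since $P_l$ vanishes on $F_{l+1}^k$, we have $\sum_l\dim Z_l\le\beta$. The spaces $P_l\cS^kv$ with $v$ of level $l$ span $G_l$, so there are subspaces $E_v\subseteq P_l\cS^kv$ such that $G_l$ is the linear direct sum of $Z_l$ and these $E_v$. Our decomposition of $\C^n$ consists of all the $E_v$, which have dimension at most $K$, together with a splitting of each $Z_l$ into lines.

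Let $A\in\cS$ and let $v$ have level $l$. If $u\in\cS^kv$, then $u-P_lu\in F_{l+1}^k$, and so $P_lAP_lu\in P_lAu+Z_l$. It follows that $P_lAE_v\subseteq P_l\cS^{k+1}v+Z_l$. The latter space contains $E_v\oplus Z_l$ with codimension at most $m_v-\dim E_v$. Therefore
\[
E_v'=\{w\in E_v\mid P_lAw\in E_v\oplus Z_l\}
\]
has codimension at most $m_v-\dim E_v$ in $E_v$. Define $A'$ to be zero on each $Z_l$, and for $w\in E_v$ let $A'w$ be the $E_v$-component of $P_lAw$. Then $A'$ is block diagonal, and $P_lAP_l-A'$ maps the sum of the $E'_v$ of level $l$ into $Z_l$. Its rank on $G_l$ is thus at most
\[
2\dim Z_l+\sum_{v\text{ of level }l}(m_v-\dim E_v)=3\dim Z_l-\dim G_l+\sum_{v\text{ of level }l}m_v.
\]
Summing over $l$ and using \eqref{eq:cut} and \eqref{eq:labels}, we obtain $\rank(A-A')\le\varepsilon n$.
\end{proof}

The conclusion of Theorem \ref{thm:subexp} fails for quantum expanders, whose growth is at most exponential. Indeed, for large $n$ a suitable sum $E$ of blocks would satisfy $n/4\le\dim E\le n/2$ and $\dim\cS E\le\dim E+\varepsilon n\dim\cS$. When $\varepsilon$ is small, this contradicts the inequality in the proof of Proposition \ref{prop:comparison} (c).

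We end by pointing out what our arguments leave open. We do not know whether quantum graphs of uniformly subexponential growth have finite asymptotic dimension in the sense of Definition \ref{def:asdim}, because Theorem \ref{thm:subexp} perturbs the operators and does not produce separated families. Nor do we know whether every discrete quantum metric space of polynomial growth has finite dimension when no metric on $X$ is assumed. Finally, a cover here, as in \cite{CDS}, is only required to have the identity as its join. The general position argument gives no lower bound on the angle between the spans of the two families in Theorem \ref{thm:main}, and it would be interesting to find one that is independent of $n$.

\end{document}
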